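# The Kieburg–Kuijlaars–Stivigny theorem for every β and every corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg, Kuijlaars and Stivigny computed the singular value density of $TX$, where $X$ is fixed and $T$ is a truncated Haar unitary matrix. Ahn and Strahov treated orthogonal and symplectic truncations of corank one and left higher corank open. We obtain the density for every corank and every $\beta>0$, and determine exactly the real parameters for which the corresponding Markov kernel exists. This proves a conjecture of Rösler and Voit on Sonine formulas. For even $\beta$, in particular for symplectic truncations, the density is an explicit finite sum of determinants. The same holds for a product of any number of truncations.

## 1. Introduction

Put $\theta=\beta/2>0$ and
$$\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad \pi(x)=\prod_i x_i,\qquad [a]_\lambda=\prod_i\bigl(a-\theta(i-1)\bigr)_{\lambda_i}.$$
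Let $P_\lambda$ be the monic Jack polynomial with Macdonald's parameter $1/\theta$. The *Wallach set* is
$$W_n=\{0,\theta,\dots,(n-1)\theta\}\cup\bigl((n-1)\theta,\infty\bigr).$$

### 1.1 The problem and the known results

Let $T$ be an $(n+\nu)\times l$ truncation of a Haar distributed $m\times m$ unitary matrix over $\mathbb R$, $\mathbb C$ or $\mathbb H$, so that $\beta=1,2$ or $4$. Let $X$ be a fixed $l\times n$ matrix over the same field, with $n\le l\le m$. Write $x$ and $y$ for the squared singular values of $X$ and $TX$. We call $d=m-n-\nu$ the *corank*.

The main theorem of Kieburg, Kuijlaars and Stivigny [KKS, Theorem 2.1] concerns $\beta=2$, $\nu\ge0$, $d\ge1$ and distinct $x_i>0$. It states that $y$ has density proportional to
$$\pi(y)^{\nu}\,\pi(x)^{n-m}\,\frac{\Delta(y)}{\Delta(x)}\,\det\bigl[(x_i-y_j)_+^{d-1}\bigr]_{i,j=1}^n.\tag{1}$$

The problem makes sense for all $\beta>0$. Take real $a,b$ with $a+b>(n-1)\theta$, and $x\in[0,\infty)^n$. Let $K^{a,b}(x,\cdot)$ denote the compactly supported probability measure on $\{0\le y_1\le\dots\le y_n\}$, if one exists, such that
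$$\int P_\lambda(y)\,K^{a,b}(x,dy)=\frac{[a]_\lambda}{[a+b]_\lambda}\,P_\lambda(x)\qquad\text{for all }\lambda\text{ with }\ell(\lambda)\le n.\tag{2}$$
It is unique by the Stone–Weierstrass theorem. For $\beta=1,2,4$, $a=\theta(n+\nu)$ and $b=\theta d$, it is the law of the squared singular values of $TX$; we recall why in Section 2. For $a,b>(n-1)\theta$, it is the $\beta$-product, in the sense of Gorin and Marcus [GM], of $x$ with a $\beta$-Jacobi ensemble.

To my knowledge, the best previous results are the following.

* For $\beta=2$, the theory of [KKS] was extended to Pólya ensembles [KK].
* For $\beta=1,4$, Ahn and Strahov [AS, Theorem 2.7] found the density when $d=1$. Iterating their kernel gives an $n(d-1)$-fold integral for corank $d$. In the remarks after their theorem they state that extending (1) to $d>1$ is an open question.
* For general $\beta$, the kernel is known to exist when $b$ is a nonnegative integer multiple of $\theta$. This was proved by Ahn [A] and by Rösler and Voit [RV2].
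* Rösler and Voit, working with Sonine formulas, also covered $b>(n-1)\theta$ for $\beta=1,2,4$. They conjectured that this range works for all $\beta$ [RV2, Section 4]. Their necessary condition [RV1] is weaker than $b\in W_n$: it also allows the discrete points of $W_n$ shifted by negative integers.

### 1.2 New results for all β

Take real *nodes* $t_0,\dots,t_k$ with *weights* $s_0,\dots,s_k>0$, and let $(\xi_0,\dots,\xi_k)$ have the Dirichlet distribution with parameters $s_i$. The *Dirichlet roots* of these nodes are the $k$ roots of the monic polynomial
$$\sum_{i}\xi_i\prod_{j\ne i}(\zeta-t_j).\tag{3}$$
They are real and weakly interlace the nodes.

**The chain.** Let $a,b\in W_n$ with $a+b>(n-1)\theta$. Put
$$a_k=a-\theta(k-1),\qquad b_k=b-\theta(n-k),\qquad k_0=\begin{cases}n-b/\theta,& b\le(n-1)\theta,\\ 0,& b>(n-1)\theta.\end{cases}$$
Start from $z^{k_0}=(x_1,\dots,x_{k_0})$. For $k=k_0+1,\dots,n$, let $z^k$ be the Dirichlet roots, with a fresh Dirichlet vector, of the following nodes:

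* the points of $z^{k-1}$, each with weight $\theta$;
* the point $x_k$, with weight $b_k$;
* the point $0$, with weight $a_k$, included only if $a_k>0$.

The output is $z^n$, padded with zeros to length $n$.

**Theorem 1.** *Let $\theta>0$ and $a+b>(n-1)\theta$. Then $K^{a,b}(x,\cdot)$ exists for every $x\in[0,\infty)^n$ if and only if $a,b\in W_n$. In that case it is the law of the output of the chain.*

From now on write $\alpha=a-(n-1)\theta$. In the matrix case $\alpha=\theta(\nu+1)$ and $b=\theta d$. All densities are on the chamber $0<y_1<\dots<y_n$.

**Theorem 2.** *Let $\theta>0$, $\alpha>0$, $b\in W_n\setminus\{0\}$ and $0<x_1<\dots<x_n$. Then $K^{a,b}(x,\cdot)$ has density*
$$C\,\frac{\pi(y)^{\alpha-1}}{\pi(x)^{\alpha+b-1}}\int\prod_{k=k_0+1}^{n}F_k(z^{k-1},z^k)\,dz^{k_0+1}\cdots dz^{n-1},\tag{4}$$
*where $z^{k_0}=(x_1,\dots,x_{k_0})$, $z^n=y$,*
$$C=\prod_{k=k_0+1}^n\frac{\Gamma(a+b_k)}{\Gamma(a_k)\Gamma(b_k)\Gamma(\theta)^{k-1}},$$
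*and*
$$F_k(w,z)=\frac{\Delta(z)}{\Delta(w)^{2\theta-1}}\,\prod_{i,j}|w_i-z_j|^{\theta-1}\,\frac{\prod_{j=1}^k(x_k-z_j)^{b_k-1}}{\prod_{i=1}^{k-1}(x_k-w_i)^{b_k+\theta-1}}$$
*on $0<z_1<w_1<\dots<w_{k-1}<z_k<x_k$, with $F_k=0$ elsewhere.*

There are at most $n(n-1)/2$ integration variables, however large the corank. For $b=\theta$ there are none, and (4) is the formula of Ahn and Strahov.

For example, take real matrices of corank two, with $n\ge2$. Only the row $z^{n-1}$ is integrated. Expanding its Vandermonde determinant, (4) becomes
$$C\,\frac{\pi(y)^{\alpha-1}}{\pi(x)^{\alpha}}\,\Delta(y)\,\mathbf 1_{y_n<x_n}\det\left[\int_{I_j}\frac{s^{i-1}\,ds}{\prod_{k=1}^n|(s-x_k)(s-y_k)|^{1/2}}\right]_{i,j=1}^{n-1},$$
where $I_j=(x_{j-1},x_j)\cap(y_j,y_{j+1})$ and $x_0=0$. Thus elliptic integrals occur in the real case already for $n=2$.

Let $J^B_{(k_1,k_2)}$ be the Dunkl–Bessel function of type $B_n$. The next statement proves the conjecture of [RV2] and gives the exact parameter range.

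**Corollary 3.** *Let $k_1\ge0$, $k_2=\theta>0$ and $h\ge0$. Then $h\in W_n$ if and only if, for every $x\in\mathbb R^n$, there is a compactly supported probability measure $m_x$ with*
$$J^B_{(k_1+h,k_2)}(x,w)=\int J^B_{(k_1,k_2)}(\xi,w)\,m_x(d\xi)\qquad\text{for all }w\in\mathbb C^n.$$

### 1.3 New results for even β

Let $\theta$ be a positive integer. Then all integrations in (4) can be removed. With indeterminates $\tau_1,\dots,\tau_n$, define the differential operator
$$\mathcal Ef(x)=\frac1{\Delta(x)}\prod_{i=1}^n\bigl(1+\tau_i\partial_{x_i}+\theta\tau_i\partial_{x'_i}\bigr)\bigl[f(x)\Delta(x')\bigr]\Big|_{x'=x}.$$
Put $J=(\theta-1)n(n-1)$. Define $q_\gamma$, for $\gamma\in\mathbb Z_{\ge0}^n$, by
$$\sum_\gamma q_\gamma(x;b)\,\tau^\gamma=\Delta^{2\theta-1}\sum_{j=0}^{J}\binom{-b}{j}(\mathcal E-1)^j\,\frac1\Delta .\tag{5}$$
Finally, set
$$\kappa_{a,b}=\prod_{i=1}^n\frac{\Gamma(a+b-\theta(i-1))}{\Gamma(a-\theta(i-1))}.$$

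**Theorem 4.** *Let $\theta$ be a positive integer. Each $q_\gamma$ is a polynomial in $x$ and $b$, and $q_\gamma=0$ for $|\gamma|>J$. Under the hypotheses of Theorem 2, the density of $K^{a,b}(x,\cdot)$ is*
$$\kappa_{a,b}\,\frac{\pi(y)^{\alpha-1}}{\pi(x)^{\alpha+b-1}}\,\frac{\Delta(y)}{\Delta(x)^{2\theta-1}}\sum_{|\gamma|\le J}q_\gamma(x;b)\,\det\left[\frac{(x_i-y_j)_+^{b+\gamma_i-1}}{\Gamma(b+\gamma_i)}\right]_{i,j=1}^n.\tag{6}$$

Here $s_+^p$ means $s^p$ for $s>0$ and $0$ otherwise. For $\theta=1$ we have $J=0$ and $q_0=1$, so (6) is (1). For $\theta=2$ it gives the density for symplectic truncations of every corank.

For example, if $\theta=n=2$ and $u=x_2-x_1$, then (5) equals $u^2-b(\tau_2-\tau_1)u-2b\tau_1\tau_2$. The sum in (6) is then
$$\frac1{\Gamma(b)^2}\Bigl[R^{b-1}\Bigl(\Delta(x)\Delta(y)-\frac{2R}b\Bigr)+S^{b-1}\Bigl(\Delta(x)\Delta(y)+\frac{2S}b\Bigr)\Bigr],$$
where $R=(x_1-y_1)_+(x_2-y_2)_+$ and $S=(x_1-y_2)_+(x_2-y_1)_+$.

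For $\theta>1$, the kernels (6) cannot be composed by Andréief's identity as in [KKS], because a factor $\Delta^{2-2\theta}$ remains in the integrand. Nevertheless, products also have a finite formula.

To state it, expand in the region $x_1\ll\dots\ll x_n$:
$$\Delta(x)^{2-2\theta}\,x^\gamma q_\gamma(x;b)=\sum_{\eta\in\mathbb Z^n}c(\gamma,\eta;b)\,x^\eta.\tag{7}$$
Take parameters $(a^{(p)},b^{(p)})$ for $p=1,\dots,r$, and put $\alpha^{(p)}=a^{(p)}-(n-1)\theta$. For a tuple $\omega=(\gamma^p,\eta^p)_{p=1}^r$, set
$$c_\omega=\prod_p c(\gamma^p,\eta^p;b^{(p)}),\qquad Q_\omega(x)=c_\omega\bigl[\Delta(x)^{2\theta-2}x^{\eta^1+\dots+\eta^r}\bigr]_{\rm pol},$$
where $[\,\cdot\,]_{\rm pol}$ deletes every monomial that has a negative exponent. Also set
$$A_i^p=\alpha^{(p)}+\eta_i^1+\dots+\eta_i^{p-1},\qquad B_i^p=b^{(p)}+\gamma_i^p.$$
Let $G_{\omega,i}$ be the Mellin convolution of the $r$ functions $s^{A_i^p-1}(1-s)_+^{B_i^p-1}/\Gamma(B_i^p)$. It vanishes for $s>1$, and on $(0,1)$ it is the Meijer function
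$$G_{\omega,i}(s)=G^{r,0}_{r,r}\left(\begin{matrix}(A_i^p+B_i^p-1)_{p}\\(A_i^p-1)_{p}\end{matrix}\;\middle|\;s\right).$$

**Theorem 5.** *Let $\theta$ be a positive integer, $\alpha^{(p)}>0$, $b^{(p)}\in W_n\setminus\{0\}$ and $0<x_1<\dots<x_n$. Only finitely many $Q_\omega$ are nonzero. The composition of the $r$ kernels $K^{a^{(p)},b^{(p)}}$, started at $x$, has density*
$$\Bigl(\prod_p\kappa_{a^{(p)},b^{(p)}}\Bigr)\frac{\Delta(y)}{\Delta(x)^{2\theta-1}}\sum_\omega Q_\omega(x)\,\det\Bigl[\frac1{x_i}\,G_{\omega,i}\Bigl(\frac{y_j}{x_i}\Bigr)\Bigr]_{i,j=1}^n.\tag{8}$$

For $\theta=2$, this is the squared singular value density of $T_r\cdots T_1X$ for independent symplectic truncations of arbitrary positive coranks, each with at least $n$ rows.

The sums in (6) and (8) are signed, and we do not claim that these point processes are determinantal or Pfaffian when $\theta>1$.

### 1.4 Origin of the ideas

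For $x=(1,\dots,1)$, the chain is Anderson's recursion for the Selberg integral [An], in the probabilistic form of Forrester and Rains [FR]. The new observation is that the right endpoint can be changed at every step. Lemma 6, which justifies this, is a probabilistic relative of the skew Saalschütz summation of Rains [R].

The necessity argument in Theorem 1 follows Shanbhag's argument for Wishart laws [Sh]. The space in Lemma 7 is a form of the quasi-invariants of Chalykh and Veselov [CV]. Brézin and Hikami [BH] found a termination phenomenon of the same kind for the symplectic Harish-Chandra–Itzykson–Zuber integral.

## 2. Corners and an exchange lemma

We use the following published facts.

**(F1)** [M, VI.10]. The $P_\lambda$ with $\ell(\lambda)\le n$ form a basis of the symmetric polynomials in $n$ variables, and $P_\lambda$ vanishes in $n$ variables if $\ell(\lambda)>n$. Moreover,
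$$P_\lambda(x,0)=P_\lambda(x),\qquad P_{\lambda+(1^n)}=\pi P_\lambda,\qquad P_{(1^k)}=e_k.$$
The one-row polynomial $P_{(j)}$ has nonnegative coefficients, and $P_{(j)}(1,\dots,1)=(n\theta)_j/(\theta)_j$.

**(F2)** (Dixon–Anderson; [An], [F, §4.2].) If $t_0<\dots<t_k$, the ordered Dirichlet roots have density
$$\frac{\Gamma(\sum_i s_i)}{\prod_i\Gamma(s_i)}\;\frac{\Delta(z)\prod_{i,j}|t_i-z_j|^{s_i-1}}{\prod_{i<j}(t_j-t_i)^{s_i+s_j-1}}\qquad\text{on } t_0<z_1<t_1<\dots<z_k<t_k.$$

**(F3)** (Okounkov–Olshanski [OO, §6].) Let $z$ be the Dirichlet roots of $u\in\mathbb R^M$ with all weights equal to $\theta$. For $\ell(\lambda)\le M-1$,
$$\mathbb E P_\lambda(z)=\frac{[\theta(M-1)]_\lambda}{[\theta M]_\lambda}P_\lambda(u).$$
In [OO] this is an integral against the density (F2). It extends to coinciding nodes because both sides are polynomials in $u$.

**(F4)** (Sekiguchi's operator; see [OO, §2].) For $\ell(\lambda)\le n$,
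$$\Delta^{-1}\det\bigl[x_i^{j-1}\bigl(x_i\partial_{x_i}+\theta(j-1)\bigr)\bigr]_{i,j=1}^n\,P_\lambda=\prod_i\bigl(\lambda_i+\theta(n-i)\bigr)\,P_\lambda.$$

In this section tuples are regarded as multisets, and $v^{[e]}$ denotes $e$ copies of $v$. Adding coordinates of a Dirichlet vector adds their parameters. Hence (3) gives the following rule.

**Merging rule.** Suppose $e\ge1$ nodes equal $v$, each with weight $\theta$. Then the Dirichlet roots consist of $v^{[e-1]}$ together with the Dirichlet roots obtained by replacing these nodes by one node $v$ of weight $e\theta$.

For $u\in\mathbb R^M$ and $0\le A\le M$, let $L_A(u)$ be the random $A$-point multiset obtained by taking Dirichlet roots $M-A$ times in succession, always with all weights equal to $\theta$. By (3), $L_A$ commutes with translations. Also,
$$\mathbb E P_\lambda(L_A(u))=\frac{[\theta A]_\lambda}{[\theta M]_\lambda}P_\lambda(u)\qquad(\ell(\lambda)\le M).\tag{9}$$
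For $\ell(\lambda)\le A$ this follows by iterating (F3). For $A<\ell(\lambda)\le M$ both sides vanish.

**The matrix model.** Let $\beta\in\{1,2,4\}$ and let $U$ be Haar distributed of size $M$. The $(M-1)\times(M-1)$ corner of $U\operatorname{diag}(u)U^*$ has characteristic polynomial (3) with $\xi_i=|U_{Mi}|^2$. This vector is Dirichlet with all parameters $\theta$. The corner is again invariant under conjugation, so by induction the $A\times A$ corner has spectrum $L_A(u)$.

Now $TXX^*T^*$ is the $(n+\nu)\times(n+\nu)$ corner of an invariant matrix with spectrum $(x,0^{[m-n]})$. Its nonzero eigenvalues are those of $(TX)^*TX$. Thus (9) and (F1) give (2) with $a=\theta(n+\nu)$ and $b=\theta d$.

**Lemma 6 (exchange lemma).** *Let $u\in\mathbb R^M$, $v\in\mathbb R$, $0\le A\le M$ and $e=M-A$. Then*
$$\bigl(L_A(u,v),\,v^{[e]}\bigr)\ \overset{\rm law}{=}\ L_M\bigl(L_A(u),\,v^{[e+1]}\bigr).$$

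*Proof.* Both sides are bounded random $M$-point multisets, and both commute with translating $u$ and $v$ together. So we may assume $v=0$. Let $\ell(\lambda)\le M$. By (F1), appending zeros does not change $P_\lambda$. By (9), the expectations of $P_\lambda$ on the two sides are therefore
$$\frac{[\theta A]_\lambda}{[\theta(M+1)]_\lambda}P_\lambda(u)\qquad\text{and}\qquad\frac{[\theta M]_\lambda}{[\theta(M+1)]_\lambda}\cdot\frac{[\theta A]_\lambda}{[\theta M]_\lambda}P_\lambda(u).$$
These are equal, and they determine the laws. ∎

## 3. Proofs of Theorems 1 and 2 and Corollary 3

### Theorem 1: sufficiency

The chain stays in $[0,\max_i x_i]$ by interlacing. So it suffices to prove (2) for its output.

**Step 1: integer multiples of $\theta$.** Let $a=\theta A$ and $b=\theta d$, with integers $A,d\ge0$ and $N=A+d\ge n$. Then $k_0=\max(n-d,0)\le A$. Since $a_k>0$ exactly when $k\le A$, the row $z^k$ has $\min(k,A)$ points. Let $\hat z^k$ be $z^k$ padded with zeros to length $A$. We claim that
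$$\hat z^k\overset{\rm law}{=}L_A\bigl(x_1,\dots,x_k,0^{[N-n]}\bigr)\qquad(k_0\le k\le n).\tag{10}$$

First take $k=k_0$. If $d\ge n$, both sides consist of zeros. If $d<n$, the argument of $L_A$ has exactly $A$ entries, and both sides equal that argument.

Now let $k>k_0$. Apply Lemma 6 with $u=(x_1,\dots,x_{k-1},0^{[N-n]})$ and $v=x_k$. Here $e+1=d-n+k=b_k/\theta$. By the induction hypothesis,
$$\bigl(L_A(u,x_k),\,x_k^{[e]}\bigr)\overset{\rm law}{=}L_{A+e}\bigl(\hat z^{k-1},\,x_k^{[e+1]}\bigr).$$
The right side is a single Dirichlet step. Merge the $e+1$ copies of $x_k$ into one node of weight $b_k$. If $k\le A$, also merge the $A-k+1$ padding zeros into one node of weight $a_k$. If $k>A$, there are no padding zeros.

The resulting nodes and weights are those of step $k$ of the chain. By the merging rule, the right side has the law of $(\hat z^k,x_k^{[e]})$. Removing $x_k^{[e]}$ from both sides proves (10).

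Taking $k=n$ and using (9) and (F1), we obtain (2).

**Step 2: real parameters.** Split the admissible pairs $(a,b)$ into finitely many pieces. On each piece, each of $a$ and $b$ is either a fixed point of $\{0,\theta,\dots,(n-1)\theta\}$ or is free in $((n-1)\theta,\infty)$. On a given piece, $k_0$ and the number of nodes at each step are constant, and the weights are affine in the free parameters.

A symmetric polynomial of the roots of (3) is a polynomial in $\xi$ and $t$. The Dirichlet moments are
$$\mathbb E\prod_i\xi_i^{j_i}=\frac{\prod_i(s_i)_{j_i}}{(\sum_i s_i)_{\sum_i j_i}}.$$
So the expectation of such a polynomial is a polynomial in the nodes, with coefficients rational in the weights. It is symmetric in nodes of equal weight, and in particular in the points of the previous row.

Apply this successively for $k=n,n-1,\dots,k_0+1$. It follows that $\mathbb E P_\lambda(z^n)$ is a rational function of the free parameters. By Step 1, it equals the right side of (2) whenever the free parameters lie in $\{n\theta,(n+1)\theta,\dots\}$. These points are Zariski dense, so (2) holds on the whole piece.

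### Theorem 1: necessity

Suppose $K^{a,b}(x,\cdot)$ exists for $x=(1,\dots,1)$, and let $y$ have this law. By (F1),
$$\mathbb E\,y_n^{\,j}\le\mathbb E P_{(j)}(y)=\frac{(a)_j\,(n\theta)_j}{(a+b)_j\,(\theta)_j}.$$
The right side grows at most polynomially in $j$. Hence $0\le y_i\le1$ almost surely.

For $1\le k\le n$, equation (2) gives
$$0\le\mathbb E\,e_k(y)=\binom nk\prod_{i=0}^{k-1}\frac{a-i\theta}{a+b-i\theta}.$$
Next use $e_k(1-y_1,\dots,1-y_n)=\sum_j(-1)^j\binom{n-j}{k-j}e_j(y)$ and the Chu–Vandermonde identity:
$$0\le\mathbb E\,e_k(1-y)=\binom nk\sum_{j=0}^k(-1)^j\binom kj\prod_{i=0}^{j-1}\frac{a-i\theta}{a+b-i\theta}=\binom nk\prod_{i=0}^{k-1}\frac{b-i\theta}{a+b-i\theta}.$$
All denominators are positive. A real number $s$ satisfies $\prod_{i=0}^{k-1}(s-i\theta)\ge0$ for all $k\le n$ exactly when $s\in W_n$. Hence $a,b\in W_n$. ∎

### Proof of Theorem 2

All $a_k$ with $k\le n$ are positive. By induction, almost surely the nodes at step $k$ satisfy $0<w_1<\dots<w_{k-1}<x_k$, where $w=z^{k-1}$. Their weights sum to $a+b_k$. We also have $a_k+\theta=a_{k-1}$ and $a_k+b_k=\alpha+b$.

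By (F2), the conditional density of $z=z^k$ given $w$ is therefore
$$\frac{\Gamma(a+b_k)}{\Gamma(a_k)\Gamma(b_k)\Gamma(\theta)^{k-1}}\;\frac{\pi(z)^{a_k-1}}{\pi(w)^{a_{k-1}-1}}\;x_k^{1-\alpha-b}\,F_k(w,z).$$
Multiply over $k$. The powers of $\pi$ telescope to $\pi(y)^{\alpha-1}\pi(z^{k_0})^{1-a_{k_0}}$. If $k_0=0$, the last factor is $1$. If $k_0>0$, then $b_{k_0}=0$, so $a_{k_0}=\alpha+b$. In both cases each $x_i$ receives the exponent $1-\alpha-b$. Integrating out the intermediate rows gives (4). ∎

### Proof of Corollary 3

Put $a=k_1+(n-1)\theta+\frac12$. The Bessel function has the locally uniformly convergent expansion [RV2, Section 2]
$$J^B_{(k_1,\theta)}(x,w)=\sum_{\ell(\lambda)\le n}\frac{g_\lambda}{[a]_\lambda}P_\lambda(x^2)P_\lambda(w^2).$$
Here squares are taken coordinatewise, and the constants $g_\lambda>0$ do not depend on $k_1$.

Integrate termwise and compare the coefficients of $P_\lambda(w^2)$. This shows that a compactly supported probability measure $m_x$ satisfies the Sonine formula exactly when the law of the ordered coordinates of $\xi^2$ is $K^{a,h}(x^2,\cdot)$. Since $a>(n-1)\theta$, Theorem 1 gives the result. ∎

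## 4. Proof of Theorem 4

From now on $\theta$ is a positive integer. Define
$$Df(x)=\frac1{\Delta(x)}\prod_{i=1}^n\bigl(\partial_{x_i}+\theta\partial_{x'_i}\bigr)\bigl[f(x)\Delta(x')\bigr]\Big|_{x'=x}.$$
Expanding $\Delta(x')$ into monomials shows that $\pi D$ is the operator in (F4). Hence
$$DP_\lambda=\prod_i\bigl(\lambda_i+\theta(n-i)\bigr)\,P_{\lambda-(1^n)}\qquad(\lambda_n\ge1).\tag{11}$$

The key point is that the poles of $D^k(\Delta^{-1}g)$, for polynomial $g$, have order bounded independently of $k$.

Let $V$ be the space of $f\in\mathbb R[x^{\pm1},\Delta^{-1}]$ with the following property. For each $i<j$, expand $f$ in powers of $u=x_j-x_i$, keeping $x_i+x_j$ and the other coordinates fixed. Then only exponents in
$$\{0,2,4,\dots\}\cup\{1-2\theta,\,3-2\theta,\,5-2\theta,\dots\}\tag{12}$$
occur.

**Lemma 7.** *We have $\Delta^{-1}\mathbb R[x^{\pm1}]\subset V\subset\Delta^{1-2\theta}\mathbb R[x^{\pm1}]$. The space $V$ is stable under $D$ and under multiplication by $\pi^{\pm1}$.*

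*Proof.* The set (12) contains all integers $\ge-1$, and its minimum is $1-2\theta$. This gives the two inclusions. The functions $\pi^{\pm1}$ are even in $u$ and regular at $u=0$, so multiplication by them preserves $V$.

For $D$, fix $i<j$ and put $s=x_i+x_j$, $s'=x_i'+x_j'$ and $u'=x_j'-x_i'$. The product of the $i$th and $j$th factors in $D$ is
$$(\partial_s+\theta\partial_{s'})^2-(\partial_u+\theta\partial_{u'})^2.$$
The other factors do not involve $u$ or $u'$. The polynomial $\Delta(x')$ is odd in $u'$, and $\Delta(x)$ is $u$ times an even polynomial in $u$ with nonzero constant term.

Thus a term of $f$ with exponent $\rho$ contributes to $Df$ only the exponents $\rho-2,\rho,\rho+2,\dots$. The exponent $\rho-2$ arises only through
$$(\partial_u+\theta\partial_{u'})^2(u^\rho u')\big|_{u'=u}=\rho(\rho+2\theta-1)\,u^{\rho-1}.$$
This vanishes for $\rho=0$ and $\rho=1-2\theta$, which are the lowest terms of the two progressions in (12). ∎

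**Lemma 8.** *The function $q_\gamma(x;b)$ is a polynomial, homogeneous of degree $J-|\gamma|$ in $x$. For every integer $k\ge J$ we have the operator identity*
$$\Delta^{2\theta-1}\circ D^k\circ\Delta^{-1}=\sum_{|\gamma|\le J}q_\gamma(x;-k)\prod_i\partial_{x_i}^{\,k-\gamma_i}.\tag{13}$$

*Proof.* Let $k\ge0$. By Lemma 7, the left side of (13) maps $\mathbb R[x]$ into
$$\mathbb R[x^{\pm1}]\cap\mathbb R[x,\Delta^{-1}]=\mathbb R[x].$$
A differential operator that preserves $\mathbb R[x]$ has polynomial coefficients, as one sees by applying it to monomials of increasing degree.

Put $p_i=1/\tau_i$. Then $D(e^{p\cdot x}f)=\pi(p)\,e^{p\cdot x}\,\mathcal Ef$. Hence the full symbol of the left side of (13) is
$$\pi(p)^k\,\Delta^{2\theta-1}\mathcal E^k(\Delta^{-1}).$$
It follows that $\Delta^{2\theta-1}\mathcal E^k(\Delta^{-1})$ is a polynomial in $(x,\tau)$ for every $k\ge0$. The same is then true of
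$$H_j=\Delta^{2\theta-1}(\mathcal E-1)^j(\Delta^{-1}).$$

The operator $\mathcal E$ preserves total degree in $(x,\tau)$, so $H_j$ is homogeneous of degree $(2\theta-2)\binom n2=J$. Each monomial of $H_j$ has degree at least $j$ in $\tau$. Therefore $H_j=0$ for $j>J$.

This proves the assertions about $q_\gamma$. By the binomial theorem, it also shows that (5) at $b=-k$ equals $\Delta^{2\theta-1}\mathcal E^k(\Delta^{-1})$. So the two sides of (13) have the same symbol. ∎

Define a linear operator $\mathcal B=\mathcal B_{\alpha,b}$ on monomials $x^\mu$, $\mu\in\mathbb Z^n$, by
$$\mathcal Bx^\mu=\kappa_{a,b}\sum_\gamma q_\gamma(x;b)\,x^{\mu+\gamma}\prod_i\frac{\Gamma(\mu_i+\alpha)}{\Gamma(\mu_i+\alpha+b+\gamma_i)}.\tag{14}$$
Its matrix entries are rational functions of $(\alpha,b)$. Indeed, $\theta$ is an integer and
$$\kappa_{a,b}\prod_i\frac{\Gamma(\mu_i+\alpha)}{\Gamma(\mu_i+\alpha+b+\gamma_i)}=\prod_i\frac{(\alpha+b)_{\theta(n-i)}\,(\alpha)_{\mu_i}}{(\alpha)_{\theta(n-i)}\,(\alpha+b)_{\mu_i+\gamma_i}}.$$

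Call $(\alpha,b)$ *special* if $b=-k$, where $\alpha$ and $k$ are integers with $\alpha>k\ge J$. The special pairs are Zariski dense. They remain so if we require $\alpha-k$ to exceed any given bound. For special pairs, (13) gives
$$\mathcal B=\kappa_{a,b}\;\Delta^{2\theta-1}\circ\pi^{k+1-\alpha}\circ D^k\circ\pi^{\alpha-1}\circ\Delta^{-1}.\tag{15}$$

Apply (11) $k$ times to $\pi^{\alpha-1}P_\lambda$, and use $\alpha+\theta(n-i)=a-\theta(i-1)$. We get
$$\mathcal B(\Delta P_\lambda)=\kappa_{a,b}\prod_i\frac{\Gamma(\lambda_i+a-\theta(i-1))}{\Gamma(\lambda_i+a+b-\theta(i-1))}\,\Delta^{2\theta-1}P_\lambda=\frac{[a]_\lambda}{[a+b]_\lambda}\,\Delta^{2\theta-1}P_\lambda.\tag{16}$$
The coefficients on both sides are rational in $(\alpha,b)$. So (16) is an identity of rational functions, and it holds for all $\alpha,b>0$.

For $\alpha,b>0$ and a polynomial $g$, Euler's beta integral turns (14) into
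$$\mathcal Bg(x)=\frac{\kappa_{a,b}}{\pi(x)^{\alpha+b-1}}\sum_\gamma q_\gamma(x;b)\int_{(0,\infty)^n}g(y)\,\pi(y)^{\alpha-1}\prod_i\frac{(x_i-y_i)_+^{b+\gamma_i-1}}{\Gamma(b+\gamma_i)}\,dy.$$
Take the antisymmetric polynomial $g=\Delta P_\lambda$ and fold the integral onto the ordered chamber. The product over $i$ becomes the determinant in (6).

By (16), the integrable, compactly supported function (6) therefore has the moments (2). By Theorem 1, so does the measure $K^{a,b}(x,\cdot)$. Compactly supported finite signed measures on the closed chamber are determined by their integrals against symmetric polynomials. This proves Theorem 4. ∎

## 5. Proof of Theorem 5

**Step 1: finiteness.** Let $\mathcal L$ be the ring of finite sums of Laurent monomials times formal power series in $x_1/x_2,\dots,x_{n-1}/x_n$. The polynomial $\Delta$ is invertible in $\mathcal L$, and (7) is an identity in this ring.

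By Lemma 8, (7) is homogeneous of degree zero. So it is a Laurent series in the ratios $x_i/x_{i+1}$ whose exponents are bounded below. Consequently, for each $\eta$ only finitely many $\omega$ have $c_\omega\ne0$ and $\eta^1+\dots+\eta^r=\eta$.

Also, $[\Delta^{2\theta-2}x^\eta]_{\rm pol}\neq0$ for only finitely many $\eta$ with $\sum_i\eta_i=0$. Hence only finitely many $Q_\omega$ are nonzero.

**Step 2: termination.** Regard the parameters as indeterminates, and take coefficients in the field of rational functions of them. By (14), $\mathcal B$ is a finite sum of operators that are diagonal on monomials, each followed by multiplication by a polynomial. So it acts termwise on $\mathcal L$. Put
$$\mathcal M_p=\Delta^{2-2\theta}\,\mathcal B_{\alpha^{(p)},b^{(p)}},\qquad\kappa=\prod_p\kappa_{a^{(p)},b^{(p)}},\qquad\varphi_\omega(\mu)=\prod_{i,p}\frac{\Gamma(\mu_i+A_i^p)}{\Gamma(\mu_i+A_i^p+B_i^p)}.$$
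Applying (7) and (14) $r$ times gives
$$x^{-\mu}\,\Delta^{2\theta-2}\,\mathcal M_r\cdots\mathcal M_1x^\mu=\kappa\sum_\omega c_\omega\,\varphi_\omega(\mu)\,\Delta^{2\theta-2}\,x^{\eta^1+\dots+\eta^r}.\tag{17}$$

We claim that (17) is a polynomial in $x$. Fix $\mu$ and a monomial with a negative exponent. By Step 1, its coefficient in (17) is a finite sum of rational functions of the parameters. It is enough to show that this coefficient vanishes when every pair $(\alpha^{(p)},b^{(p)})$ is special, with $\alpha^{(p)}+b^{(p)}$ large.

For such parameters, the gamma ratios in (14) are polynomials in $\mu$, because $\gamma_i\le J\le k$. So each $\mathcal B$ lies in the algebra generated by polynomials and the operators $x_i\partial_{x_i}$. Hence the left side of (17) is the expansion of an element of $\mathbb R[x,\Delta^{-1}]$.

On the other hand, (15) and Lemma 7 show that each $\Delta^{-1}\circ\mathcal M_p\circ\Delta$ preserves $V$. Since $\Delta^{-1}x^\mu\in V$, we obtain
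$$\Delta^{2\theta-2}\,\mathcal M_r\cdots\mathcal M_1x^\mu\in\Delta^{2\theta-1}V\subset\mathbb R[x^{\pm1}].$$
So the left side of (17) lies in $\mathbb R[x,\Delta^{-1}]\cap\mathbb R[x^{\pm1}]=\mathbb R[x]$. This proves the claim.

Applying $[\,\cdot\,]_{\rm pol}$ to (17) now gives, identically in the parameters,
$$\Delta^{2\theta-2}\,\mathcal M_r\cdots\mathcal M_1x^\mu=\kappa\sum_\omega Q_\omega(x)\,\varphi_\omega(\mu)\,x^\mu.\tag{18}$$

**Step 3: identification of the density.** Write $\Delta P_\lambda=\sum_\mu g_\mu x^\mu$. By (16), $\Delta P_\lambda$ is an eigenvector of each $\mathcal M_p$. So (18) yields the finite identity
$$\kappa\sum_\omega Q_\omega(x)\sum_\mu g_\mu\,\varphi_\omega(\mu)\,x^\mu=\prod_p\frac{[a^{(p)}]_\lambda}{[a^{(p)}+b^{(p)}]_\lambda}\;\Delta(x)^{2\theta-1}P_\lambda(x).\tag{19}$$

Choose an integer $N\ge0$ such that $N+\eta^1_i+\dots+\eta_i^{p-1}\ge0$ for all $i$, all $p$, and all of the finitely many $\omega$ that occur. If $\lambda_n\ge N$, then $\mu_i\ge N$ throughout (19). We may then specialize to the given positive parameters, since all gamma functions have positive arguments. By the definition of $G_{\omega,i}$,
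$$\varphi_\omega(\mu)\,x^\mu=\prod_i\int_0^\infty y_i^{\mu_i}\,\frac1{x_i}G_{\omega,i}\Bigl(\frac{y_i}{x_i}\Bigr)\,dy_i,$$
and these integrals converge absolutely.

Let $\rho(y)$ be the function (8), and let $\Lambda$ be the law given by the composition of the $r$ kernels. Insert the last display into (19), fold onto the ordered chamber as before, and apply (2) $r$ times. This gives
$$\int P_\lambda(y)\,\rho(y)\,dy=\int P_\lambda\,d\Lambda\qquad\text{whenever }\lambda_n\ge N.$$
By (F1), the compactly supported finite signed measures $\pi^N\rho\,dy$ and $\pi^Nd\Lambda$ have the same integrals against all symmetric polynomials. They are therefore equal. By Theorem 2, applied $r$ times, $\Lambda$ gives no mass to $\{\pi(y)=0\}$. Hence $d\Lambda=\rho\,dy$. ∎
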